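# From Arithmetic Automata to Formulas in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a polynomial-time algorithm that decides whether a deterministic real vector automaton or number decision diagram, reading the most significant digit first, represents a set definable in linear arithmetic over the reals and integers. If it does, the algorithm outputs an existential defining formula. The dimension is part of the input. For this digit order, polynomial algorithms were previously known only in dimension one. For nondeterministic arithmetic automata of fixed dimension, we show that the problem is PSPACE-complete.

## 1. Introduction

Arithmetic automata read base-$r$ expansions of vectors in $\mathbb R^m$, most significant digit first. The two standard kinds are number decision diagrams (NDDs), for integer vectors, and real vector automata (RVAs). Call a set *definable* if it is first-order definable in $\langle\mathbb R,\mathbb Z,+,<\rangle$. Every definable set has an RVA [BRW, BJW].

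Recovering geometric information from an automaton is harder. Leroux [L08] showed how to extract the closed convex hull of the represented set, in exponential time. We address the problem of recovering the set itself: decide whether it is definable and, if so, produce a formula.

**Previous results.**

- Muchnik [Mu] proved decidability for sets of integer vectors. His algorithm takes quadruply exponential time (see [L06]).
- Leroux [L05, L06] obtained polynomial-time decision and synthesis for integer vectors read *least* significant digit first. Reversing the digit order can cost an exponential determinization (see [BMMR]), and his theorem does not cover real vectors.
- With the most significant digit first, efficient algorithms are known in dimension one, by Boigelot, Mainz, Marsault and Rigo [BMMR] and by Milchior [Mi].
- For real vectors of any dimension, decidability follows from logical criteria in the style of Muchnik [Mi, BC]. These give no polynomial bound.

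To my knowledge, no polynomial algorithm was known for RVAs or for most-significant-digit-first NDDs, even for $m=2$.

**Theorem 1.** *There is an algorithm that, given a deterministic NDD or RVA in base $r$ and dimension $m$, decides whether the represented set is definable. If so, it outputs an existential formula defining the set; for an NDD this is a Presburger formula. The running time is polynomial in $r$, $m$ and the size of the automaton. Acceptance may be weak, Büchi, parity, or Muller with an explicit table.*

As in [L08], the automaton reads one digit at a time, with the coordinates interleaved. The algorithm therefore cannot afford to enumerate the $r^m$ digit vectors. Automata that read whole digit vectors convert to this model in polynomial time.

**Theorem 2.** *For every fixed $r\ge2$ and $m\ge1$, definability of the set represented by an arbitrary nondeterministic arithmetic automaton is PSPACE-complete.*

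**Method.** Following [L04, L06, L08], we attach to each loop of the automaton the fixed point of a contraction. The fixed points of the loops at a state span an affine subspace. The main new observation is that, for a definable set, the behaviour of a state on either side of this subspace is a *linear combination* of the behaviours of states in lower components. For example, in the positive quadrant the indicator of $x_2\le x_1\le2x_2$ is the sum of two half-plane indicators minus $1$.

Such identities can be found by linear algebra. Along the subspace we must also test periodicity, and we show that polynomially many carry vectors suffice for this test.

## 2. Preliminaries

### Words and automata

A *letter* is an element of $D=\{0,\dots,r-1\}^m$, read as $m$ consecutive digits. For $w\in D^*$, let $|w|$ be its number of letters, $[w]\in\mathbb N^m$ its value, and $h(w)=r^{|w|}$. Put
$$\square=[0,1]^m,\qquad \varphi_w(y)=\frac{[w]+y}{h(w)},\qquad \square_w=\varphi_w(\square).$$
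Then $\varphi_{uw}=\varphi_u\circ\varphi_w$. An infinite word $\alpha\in D^\omega$ has a fractional value $\langle\alpha\rangle\in\square$. For nonempty $\sigma$, the fixed point of $\varphi_\sigma$ is
$$\xi_\sigma=\langle\sigma^\omega\rangle=[\sigma]/(h(\sigma)-1).$$

An *encoding* is a word $s\star w\star\alpha$, with sign letter $s\in\{0,r-1\}^m$. It denotes the pair $(z,y)=([w]-h(w)\xi_s,\langle\alpha\rangle)$ and the vector $z+y$.

An *arithmetic automaton* accepts a set of encodings and represents the set $X$ of vectors they denote. It is an *RVA* if it accepts all encodings of the points of $X$. It is an *NDD* if $X\subseteq\mathbb Z^m$ and it accepts exactly the encodings of points of $X$ with $\alpha=0^\omega$.

We use the following standard facts.

**(F1)** Presburger arithmetic, with congruences, and linear real arithmetic admit quantifier elimination. Every Presburger subset of $\mathbb Z^m$ is a finite disjoint union of sets $b+\mathbb Ng_1+\dots+\mathbb Ng_k$ with linearly independent periods $g_i$ [GS, ES].

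**(F2)** A set is definable if and only if it is a finite union of sets $Z+Y$, where $Z\subseteq\mathbb Z^m$ is Presburger and $Y\subseteq[0,1)^m$ is a Boolean combination of rational half-spaces [BFL].

**(F3)** Language inclusion between deterministic automata with the acceptance conditions of Theorem 1 is decidable in polynomial time [CDK].

**(F4)** A rational system of linear inequalities with an integer solution has one of polynomial bit size [S, §17.1].

**(F5)** Given a directed graph with rational matrices on its edges and a vector at a source vertex, one can compute in polynomial time, for each vertex, the span of the vectors obtained along paths from the source to it [K, T].

### Digit graphs and tameness

Take a complete deterministic transition system over the digits, with at most $n$ states. A *digit graph* is a set $Q$ of its states that is closed under reading letters. We write $p\cdot w$ for the action of $D^*$ on $Q$, and put $N=n!$.

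A *loop* at $p$ is a nonempty word $\sigma$ with $p\cdot\sigma=p$. A state with a loop is *recurrent*. Components are the strongly connected components of this action. A state is *below* a component $S$ if it is reachable from $S$ and does not belong to $S$.

An *atom* is a condition on words of the form
$$\lambda([w])+b\,h(w)\ge c\qquad\text{or}\qquad \lambda([w])+b\,h(w)\equiv c\pmod M,$$
where $\lambda$ is an integer linear form and $b,c,M$ are integers with $M\geq1$. A state $p$ is *tame on* $R\subseteq D^*$ if, for $w\in R$, the state $p\cdot w$ is determined by the truth values of finitely many fixed atoms. It is *tame* if it is tame on $D^*$. A digit graph is tame if all its states are.

**Lemma 3.** *If $p$ is tame, so is every $p\cdot u$. If $p\cdot a$ is tame for every letter $a$, so is $p$.*

*Proof.* For fixed $u$, an atom in $uw$ is an atom in $w$. For the second assertion, the factorization $w=aw'$ is described by
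$$h(w)=rh(w'),\qquad [w]=h(w')a+[w'],\qquad 0\le[w']_i<h(w').$$
Take the disjunction over $a$, treat the empty word separately, and eliminate quantifiers. ∎

Extend the action of $D^*$ linearly to the vector space $\mathbb Q^Q$ with basis $Q$. Write $\kappa\approx\kappa'$ if there is a $k$ such that $\kappa\cdot w=\kappa'\cdot w$ for all $w\in D^k$. On states, this is the ultimate equivalence used in [BMMR].

One can always take $k=n$. Indeed, the subspaces annihilated by $D^k$ increase with $k$, and each determines the next.

## 3. The geometry of a component

Fix a component $S$ of recurrent states. For $p\in S$, let $A_p$ be the affine hull of the points $\xi_\sigma$, where $\sigma$ ranges over the loops at $p$. Choose a loop $\sigma_p$ of length at most $n$ and write $\xi_p=\xi_{\sigma_p}$.

**Lemma 4.** *If $p$ and $p\cdot w$ belong to $S$, then $\varphi_w(A_{p\cdot w})=A_p$.*

*Proof.* Choose $u$ with $p\cdot wu=p$. If $\tau$ is a loop at $p\cdot w$, then $\xi_{w\tau^ju}\to\varphi_w(\xi_\tau)$ as $j\to\infty$. Thus $\varphi_w(A_{p\cdot w})\subseteq A_p$. The same argument for $u$ shows that the dimensions agree. ∎

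So all the $A_p$ have the same rational direction space $V$. Put $d=\dim V$ and $L=V\cap\mathbb Z^m$. Each $A_p\cap\square$ has dimension $d$, because it contains the loop points.

Call a coordinate *free* if it does not vanish identically on $V$. Any other coordinate is constant on $A_p$, and its value has denominator coprime to $r$. Consequently:

(∗) For each $k$, the value of a non-free coordinate lies in exactly one interval $[t/r^k,(t+1)/r^k]$ with $0\le t<r^k$.

Choose a set $J$ of $d$ coordinates onto which $V$ projects bijectively.

- For $j\in J$, choose $v_j\in L$ with positive $j$-th coordinate and with its other $J$-coordinates zero.
- For $i\notin J$, let $\ell_i$ be a primitive integer linear form that vanishes on $V$ and is supported in $J\cup\{i\}$.

Put $\mathcal F=\{\pm\ell_i:i\notin J\}$. The common kernel of these forms is $V$. Let $\|\ell\|$ be the sum of the absolute values of the coefficients of $\ell$.

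For $\ell\in\mathcal F$ define
$$\ell_p(w)=\ell([w]-h(w)\xi_p).$$
Direct calculation gives, for all words $w,u$, all loops $\sigma$ at $p$ and all $y$,
$$\ell_p(wu)=h(u)\ell_p(w)+\ell([u]),\qquad \ell_p(\sigma w)=\ell_p(w),\tag{1}$$
$$\ell_p(w)=h(w)\,\ell(\varphi_w(y)-\xi_p)-\ell(y).\tag{2}$$
By (2) and Lemma 4,
$$p\cdot w\in S\quad\Longrightarrow\quad\ell_p(w)=-\ell(\xi_{p\cdot w}).\tag{3}$$

**Lemma 5 (generic loops).** *Given finitely many affine functions, none identically zero on $A_p$, there is a loop $\sigma$ at $p$ such that none vanishes at $\xi_\sigma$.*

*Proof.* Suppose $\sigma$ works for all but the last function, which vanishes at $\xi_\sigma$. Choose a loop $\tau$ that works for the last function. The point $\xi_{\sigma^j\tau}$ is a convex combination of $\xi_\sigma$ and $\xi_\tau$ with both weights positive, and it tends to $\xi_\sigma$. So $\sigma^j\tau$ works for large $j$. Conclude by induction. ∎

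In particular there is an *interior loop* $\sigma$, for which all free coordinates of $\xi_\sigma$ lie in $(0,1)$. It leaves room for translations along $L$. Precisely, there is $\varepsilon>0$ such that, for large $j$ and any $w$, the vector $[\sigma^jw]+v$ is the value of a word of length $|\sigma^jw|$ whenever $v\in L$ and $\|v\|_\infty\le\varepsilon h(\sigma^jw)$.

**Lemma 6 (periodicity).** *Suppose $p\in S$ is tame on $R$, and $\sigma R\subseteq R$ for every loop $\sigma$ at $p$. Then there is $M\ge1$ such that $p\cdot w=p\cdot w'$ whenever $w,w'\in R$ have equal length and $[w']-[w]\in ML$.*

*Proof.* Let $M$ be a common multiple of the moduli of the atoms. By Lemma 5, choose a loop $\sigma$ such that, for each inequality atom, $\lambda+b$ vanishes at $\xi_\sigma$ only if it vanishes on $A_p$. On $\sigma^jw$, the left side of this atom equals
$$h(w)(h(\sigma)^j-1)(\lambda(\xi_\sigma)+b)+\lambda([w])+b\,h(w).$$
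If $\lambda(\xi_\sigma)+b\ne0$, the first term decides the atom for large $j$. Otherwise $\lambda$ vanishes on $V$, so the expression is the same for $w$ and $w'$.

The congruence atoms also agree on $\sigma^jw$ and $\sigma^jw'$. Hence $p\cdot w=p\cdot\sigma^jw=p\cdot\sigma^jw'=p\cdot w'$ for large $j$. ∎

Let $U_S$ be the $S\times S$ matrix whose $(p,p')$ entry counts the letters $a$ with $p\cdot a=p'$.

**Lemma 7 (fullness).** *The spectral radius of $U_S$ is at most $r^d$. If it equals $r^d$, then for every $p\in S$:*

1. *If $\square_w\cap A_p$ has dimension $d$, then $p\cdot w\in S$.*
2. *Every point of $A_p\cap\square$ has an expansion whose run from $p$ stays in $S$.*
3. *Every $\ell\in\mathcal F$ satisfies $\|\ell\|\le n+1$.*

*Proof.* Let $\mu_p>0$ be the $d$-dimensional volume of $A_p\cap\square$, using counting measure if $d=0$. By (∗), the sets $A_p\cap\square_a$ for $a\in D$ overlap only in null sets. Lemma 4 therefore gives
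$$\mu_p=\sum_{a\in D}\operatorname{vol}_d(A_p\cap\square_a)\ \ge\ r^{-d}\sum_{a:\,p\cdot a\in S}\mu_{p\cdot a}.$$
Multiply by a positive left Perron eigenvector of the irreducible matrix $U_S$. This shows that the spectral radius is at most $r^d$, and that equality forces equality above for every $p$.

In that case every letter contributing positive volume stays in $S$. Assertion 1 follows by induction on $|w|$.

For each length, the $d$-dimensional pieces $A_p\cap\square_w$ have a closed dense union in $A_p\cap\square$, so they cover it. König's lemma gives assertion 2.

For assertion 3, let $T$ be the support of $\ell$. If $|T|=1$, then $\|\ell\|=1$, so assume $|T|\ge2$. By the choice of $J$, the projection of $A_p$ to $\mathbb R^T$ is the whole hyperplane $H=\{\ell=\ell(\xi_p)\}$.

The interval $\ell((0,1)^T)$ has length $\|\ell\|$. It thus contains at least $\|\ell\|-1$ numbers $\beta\equiv\ell(\xi_p)\pmod1$. Fix one and write $\beta=\ell(\theta)$ with $\theta\in(0,1)^T$.

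If $k$ is a multiple of $|\sigma_p|$, then $r^k\ell(\xi_p)-\beta$ is an integer. Since $\ell$ is primitive, the points $(x+\theta)/r^k\in H$ with $x\in\mathbb Z^T$ form a translate of a full-rank lattice in $H$, whose mesh tends to zero. For large $k$, one of these points lies in the projection of $A_p\cap\square$.

The part of $A_p\cap\square$ above the corresponding open box $(x+(0,1)^T)/r^k$ has positive volume. By assertion 1, there is a word $w$ of length $k$ whose value has $T$-coordinates $x$ and which satisfies $p\cdot w\in S$. By (3), $\ell(\xi_{p\cdot w})=\beta$. Distinct $\beta$ give distinct states, so $\|\ell\|-1\le n$. ∎

## 4. A criterion for tameness

Call $w$ *$\ell$-far from $p$* if $\ell_p(w)>\|\ell\|$. By (1), every extension $wu$ is then also $\ell$-far, and $\ell_p(wu)\to\infty$ uniformly as $|u|\to\infty$.

The *carries* of two words $w,w'$ of equal length are the vectors $[u']-[u]$, where $u,u'$ are prefixes of $w,w'$ of equal length. We define a short list $\Gamma_j$ of carries for each $j\in J$, in two steps.

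Let $t_j$ be the $j$-th coordinate of $Nv_j$. Let $\Gamma_j^0$ consist of the vectors $\gamma\in\mathbb Z^m$ such that:

- $\gamma\in\xi_{p'}-\xi_{p''}+V$ for some $p',p''\in S$;
- $\gamma_i=0$ for $i\in J\setminus\{j\}$;
- $\gamma_j\in\{\lfloor t_j/r^k\rfloor,\lceil t_j/r^k\rceil\}$ for some $k\ge0$.

Such a vector is determined by $p'$, $p''$ and $\gamma_j$.

For each pair of states of $Q$ that have a common loop, choose one such loop $\tau$ of length at most $n^2$. Let $E$ be the set of the resulting points $\xi_\tau$. Choose $v^*\in V$ with all free coordinates nonzero. For $\eta\in E$ put
$$I_\eta=\{i:\eta_i<1,\ v_i^*>0\}\cup\{i:\eta_i=1,\ v_i^*<0\}.$$
Let $\Gamma_j$ consist of the vectors that agree with $\gamma^+$ on $I_\eta$ and with $\gamma^-$ elsewhere, for some $\eta\in E$ and $\gamma^+,\gamma^-\in\Gamma_j^0$.

**Theorem 8.** *A digit graph is tame if and only if every recurrent component $S$ passes the following tests.*

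**(T1)** *$r^d$ is an eigenvalue of $U_S$.*

**(T2)** *For all $p\in S$ and $\ell\in\mathcal F$, there is a rational linear combination $\kappa_{p,\ell}$ of states below $S$ such that $p\cdot w\approx\kappa_{p,\ell}\cdot w$ for every $w$ that is $\ell$-far from $p$.*

**(T3)** *For all $p\in S$ and $j\in J$, we have $p\cdot w\approx p\cdot w'$ whenever $|w|=|w'|$, $[w']-[w]=Nv_j$, and all carries of $w,w'$ lie in $\Gamma_j$.*

We will use the following observation twice.

(†) Suppose that words of equal length whose values differ by an element of $ML$ always lead from $p$ to $\approx$-equivalent states. Then words of equal length whose values differ by an element of $r^nML$ lead to equal states.

Indeed, two distinct such words share their last $n$ letters, and the values of the remaining prefixes differ by an element of $ML$.

### 4.1 Necessity

Assume the graph is tame and fix $p\in S$. Take $M$ from Lemma 6 with $R=D^*$.

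**Test (T1).** Let $\sigma$ be an interior loop, and let $k=j|\sigma|$ be large. There are $\Omega(r^{kd})$ words of length $k$ with values in $[\sigma^j]+ML$. All of them lead from $p$ to $p$. So the spectral radius of $U_S$ is at least $r^d$. Lemma 7 and the Perron–Frobenius theorem give (T1).

**Test (T2).** We magnify the picture around $\xi_p$. Write $\sigma=\sigma_p$. Let $P$ be the set of $x\in\mathbb Z^m$ such that $[\sigma^j]+x$ is the value of a word of length $j|\sigma|$ for some $j$. It is a product of copies of $\mathbb N$, $-\mathbb N$ and $\mathbb Z$.

Increasing $j$ by one prefixes this word by $\sigma$. Hence the state $\chi(x)$ to which it leads from $p$ is independent of $j$. We have $\chi(0)=p$ and
$$\chi\big(h(w)x+[w]-[\sigma^j]\big)=\chi(x)\cdot w\qquad(x\in P,\ |w|=j|\sigma|).\tag{4}$$
If $\chi(x)=p'\in S$, then (3) gives $\ell(x)=\ell(\xi_p-\xi_{p'})$. Therefore
$$\ell(x)>\|\ell\|\quad\Longrightarrow\quad\chi(x)\text{ is below }S.\tag{5}$$

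The fibres of $\chi$ are Presburger sets. To see this, restrict $j$ to an infinite set on which $[\sigma^j]$ and $h(\sigma^j)$ are constant modulo all moduli of the atoms for $p$. As $j$ grows, the truth value of each atom at $([\sigma^j]+x,h(\sigma^j))$ stabilizes. The limit is a constant, a linear inequality in $x$, or a congruence in $x$. These finitely many conditions determine $\chi(x)$.

Decompose the fibres as in (F1). List as $g_1,\dots,g_k$ all periods with $\ell(g_i)>0$ that occur. They belong to $P$. Put $\Delta_gf(x)=f(x)-f(x+g)$.

Consider the indicator on $\mathbb Z^m$ of one set in the decomposition. If $g$ is one of its periods, applying $\Delta_g$ removes that period, up to a sign and a translation. After all its periods with $\ell>0$ have been removed, $\ell$ is bounded above on the support. This upper bound is preserved by every shift $f\mapsto f(\cdot+g_i)$.

For $t\ge1$, the operator $\Delta_{tg}$ is $\Delta_g$ composed with a sum of powers of the shift by $g$. Hence there is $B_0$, independent of $t$, such that $\prod_i\Delta_{tg_i}$ annihilates all these indicators on $\{\ell>B_0\}$. Writing $g_I=\sum_{i\in I}g_i$, we obtain the following identity in $\mathbb Q^Q$:
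$$\sum_{I\subseteq\{1,\dots,k\}}(-1)^{|I|}\chi(x+tg_I)=0\qquad(x\in P,\ \ell(x)>B_0,\ t\ge1).\tag{6}$$

Set $t_0=\|\ell\|+1$ and
$$\kappa=-\sum_{I\ne\emptyset}(-1)^{|I|}\chi(t_0g_I).$$
By (5), $\kappa$ involves only states below $S$. For $|w|=j|\sigma|$, apply (6) with $x=[w]-[\sigma^j]$ and $t=t_0h(w)$. Here $\ell(x)=\ell_p(w)+\ell(\xi_p)$. By (4), we get $p\cdot w=\kappa\cdot w$ whenever $\ell_p(w)$ is large enough.

This applies to all extensions of a given $\ell$-far word to length $j|\sigma|$, for large $j$. Thus (T2) holds.

**Test (T3).** We prove a stronger statement, with no restriction on the carries.

**Lemma 9.** *In a tame graph, if $p\in S$, $|w|=|w'|$ and $[w']-[w]\in NL$, then $p\cdot w\approx p\cdot w'$.*

*Proof.* Let $M'$ be the largest divisor of $M$ coprime to $r$. Words of equal length whose values differ by an element of $M'L$ lead from $p$ to equivalent states, since a long common suffix multiplies the difference into $ML$.

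Write $[w']-[w]=Nv$ and let $\sigma$ be an interior loop. For large $j$, there are words $u_0,\dots,u_n$ of length $j|\sigma|$ with $[u_i]=[\sigma^j]+iv$. Their cubes are translates of $\square_{\sigma^j}$ along $V$, so $p\cdot u_i\in S$ by Lemma 7. Two of these states coincide, say $p\cdot u_i=p\cdot u_{i+e}$ with $1\le e\le n$.

Choose a word $u$ leading from this state back to $p$. By appending a high power of $\sigma$ to $u$, arrange that $[uw]+tev$ is the value of a word $x_t$ of length $|uw|$ for each $0\le t<M'$.

For an integer $t$, consider the word of length $|u_iuw|$ and value $[u_iuw]+tev$, if it exists. Let $\psi(t)$ be the $\approx$-class of the state it reaches from $p$. This class depends only on $t\bmod M'$.

For $0\le t<M'$, the parameters $t$ and $t+h(uw)$ give the words $u_ix_t$ and $u_{i+e}x_t$. So $\psi(t)=\psi(t+h(uw))$. As $h(uw)$ is coprime to $M'$, the function $\psi$ is constant. Finally, $\psi(0)$ and $\psi(N/e)$ are the classes of $p\cdot w$ and $p\cdot w'$. ∎

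### 4.2 Sufficiency

The next lemma explains the list $\Gamma_j$. A cube may touch $A_p$ only at its boundary. We express its coordinates using two cubes that meet $A_p$ in full dimension.

**Lemma 10 (few carries).** *Assume (T1). Let $\eta\in E$, $|w|=|w'|$ and $[w']-[w]=Nv_j$. Suppose that $y=\varphi_w(\eta)$ and $y'=\varphi_{w'}(\eta)$ lie in $A_p$ and have all free coordinates in $(0,1)$. Then all carries of $w,w'$ lie in $\Gamma_j$.*

*Proof.* Take $\varepsilon>0$ small. Using (∗) for the non-free coordinates, each point $y\pm\varepsilon v^*$ lies in a unique cube $\square_{w^\pm}$ with $|w^\pm|=|w|$. This cube contains a neighbourhood of the point in $A_p$. Define $w'^\pm$ in the same way from $y'$. Then $[w'^\pm]-[w^\pm]=Nv_j$, and by Lemma 7 all four runs from $p$ stay in $S$.

Let $u,u'$ be obtained from $w^+,w'^+$ by deleting the last $k$ letters. By Lemma 4, both $[u]+\xi_{p\cdot u}$ and $[u']+\xi_{p\cdot u'}$ lie in $h(u)A_p$. Hence
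$$[u']-[u]\in\xi_{p\cdot u}-\xi_{p\cdot u'}+V.$$
The $j$-th coordinate of this carry is $t_j/r^k$ rounded up or down, and its other $J$-coordinates vanish. So the carry lies in $\Gamma_j^0$. The same holds for $w^-,w'^-$.

Now $[w]_i=h(w)y_i-\eta_i$. For a free coordinate $i$, the grid interval of $w$ is selected by slightly increasing $y_i$ if $\eta_i<1$, and by slightly decreasing it if $\eta_i=1$. In non-free coordinates the words $w,w^+,w^-$ agree.

Thus $w$ agrees with $w^+$ in the coordinates of $I_\eta$ and with $w^-$ elsewhere. The same holds for $w'$. Carries are computed coordinatewise, so the lemma follows. ∎

Assume that all recurrent components pass the tests. We prove tameness from the bottom of the graph upward. Lemma 3 handles non-recurrent states. So let $p\in S$ be recurrent, with all states below $S$ tame.

**Step 1: away from $A_p$.** Put $B=(2n+3)r^n$, and suppose $\ell_p(w)\ge B$. Since $|\ell_p(w)|\le h(w)\|\ell\|$ and $\|\ell\|\le n+1$, the word $w$ has more than $n$ letters. By (1), deleting its last $n$ letters leaves an $\ell$-far word. So (T2) gives
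$$p\cdot w=\kappa_{p,\ell}\cdot w\qquad\text{whenever }\ell_p(w)\ge B.\tag{7}$$
Therefore $p$ is tame on
$$R=\{w:\ell_p(w)\ge B\text{ for some }\ell\in\mathcal F\}.$$
By (1), Lemma 6 applies to $R$. Replace its modulus $M$ by a multiple such that $ML\subseteq\sum_{j\in J}\mathbb Z\,Nv_j$.

**Step 2: periodicity everywhere.** We claim that $p\cdot w\approx p\cdot w'$ whenever $|w|=|w'|$ and $[w']-[w]\in ML$.

Suppose not. Then some word of length $n^2$ keeps the two states distinct, and along it a pair of states repeats. After appending a common suffix to $w$ and $w'$, we may assume that $p\cdot w$ and $p\cdot w'$ are distinct and have a common loop. Let $\tau$ be the loop chosen for this pair and put $\eta=\xi_\tau\in E$. Then
$$p\cdot w\tau^k\ne p\cdot w'\tau^k\qquad\text{for all }k.\tag{8}$$

If $\varphi_w(\eta)\notin A_p$, then (2) shows that $\ell_p(w\tau^k)=\ell_p(w'\tau^k)\to\infty$ for some $\ell\in\mathcal F$. For large $k$ both words lie in $R$, and Lemma 6 contradicts (8). So $\varphi_w(\eta)\in A_p$.

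Join $[w]$ to $[w']$ by a finite path $x_0,\dots,x_t$ in $\mathbb Z^m$ with steps $\pm Nv_j$. Let $\sigma$ be an interior loop. For large $k$, each $h(w)[\sigma^k]+x_i$ is the value of a word $w_i$ of length $|\sigma^kw|$. The points $\varphi_{w_i}(\eta)$ lie in $A_p$ and tend to $\xi_\sigma$ as $k\to\infty$.

For large $k$, Lemma 10 and (T3) therefore give $p\cdot w_i\approx p\cdot w_{i+1}$ for all $i$. Since $w_0=\sigma^kw$ and $w_t=\sigma^kw'$, we get $p\cdot w\approx p\cdot w'$. This contradicts (8) and proves the claim.

**Step 3: near $A_p$.** For $w\notin R$, record the following data:

- the length $|w|$ modulo $|\sigma_p|$;
- the numbers $\ell_p(w)\in(-B,B)$, for $\ell\in\mathcal F$;
- the vector $[w]-h(w)\xi_p$ modulo $r^nM\mathbb Z^m$.

Finitely many atoms determine these data. For the first item, use $h(w)$ modulo $h(\sigma_p)-1$.

Prefixing a word by $\sigma_p$ changes neither its data nor the state it reaches from $p$. So two words with the same data may be assumed to have equal length. Their values then differ by an element of $V\cap r^nM\mathbb Z^m=r^nML$. By Step 2 and (†), they lead to the same state.

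Thus $p$ is tame on the complement of $R$. Membership in $R$ is determined by atoms, so $p$ is tame. This proves Theorem 8. ∎

## 5. Running the tests

**Proposition 11.** *Tests (T1)–(T3) can be decided in time polynomial in $n,m,r$. If they hold, the forms $\mathcal F$ and the combinations $\kappa_{p,\ell}$ can be computed within the same bound.*

*Proof.* We always process letters digit by digit, with a position counter modulo $m$. Components and short loops are found by graph search, and $U_S$ by counting paths.

The space $A_p$ is the affine hull of $\{\varphi_w(\xi_p):p\cdot w=p\}$. One inclusion is Lemma 4. The other holds because $\varphi_{\sigma^j}(\xi_p)\to\xi_\sigma$. Each $\varphi_w$ is a composition of affine maps, one for each digit. So (F5), in homogeneous coordinates and with edges reversed, computes $A_p$.

Linear algebra now gives $J$, the $v_j$ and $\mathcal F$, all of polynomial bit size. For $v^*$, take $\sum_{j\in J}t^jv_j$ with a suitable $t\in\{1,\dots,m^2+1\}$.

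Test (T1) is a determinant computation. If it fails, stop. Otherwise $\|\ell\|\le n+1$ for all $\ell\in\mathcal F$.

For (T2), the $\ell$-far words are recognized by an automaton of polynomial size. It stores $\ell_p(w)$ while this number lies in $[-\|\ell\|,\|\ell\|]$, and updates it by (1). Once the number leaves the interval, it stays on the same side. Its fractional part takes at most $|\sigma_p|\le n$ values. Inside a letter, the automaton also stores a partial sum of absolute value at most $r\|\ell\|$.

By (F5), compute a basis of the span of the transition matrices of all words $wu$ with $w$ being $\ell$-far and $|u|=n$. Test (T2) asks that $p-\kappa_{p,\ell}$ annihilate these matrices. This is a linear system in $\kappa_{p,\ell}$.

For (T3), the list $\Gamma_j$ has polynomial size and can be enumerated, because $\log t_j$ is polynomial. Form the graph on $Q\times Q\times\Gamma_j$ with edges
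$$(q,q',\gamma)\longrightarrow(q\cdot a,\ q'\cdot a',\ r\gamma+a'-a)\qquad(a,a'\in D).$$
For given endpoints, the vector $a'-a$ is prescribed. The existence of an edge is therefore decided by a search through $m$ layers of pairs of states.

Test (T3) says that $q\approx q'$ for every vertex $(q,q',Nv_j)$ reachable from $(p,p,0)$. The relation $q\approx q'$ is itself decided by a search through pairs of states. ∎

## 6. Proof of Theorem 1

Complete the input automaton and let $n$ be its number of states. Using (F3), identify states that accept the same language. The quotient has well-defined transitions, and each of its states has a well-defined language. We need no acceptance condition on the quotient.

Let $Q$ consist of the *integer states*, reached by words $s\star w$, and the *fractional states*, reached by words $s\star w\star u$, where $w,u\in D^*$. This is a digit graph. Let $q_s$ be the state reached by $s\star$.

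For both RVAs and NDDs, acceptance of an encoding depends only on the pair $(z,y)$ it denotes. Let $\widetilde X\subseteq\mathbb Z^m\times\square$ be the set of accepted pairs. It is $\{(z,y):z+y\in X\}$ for an RVA and $X\times\{0\}$ for an NDD.

Each fractional state $p$ thus has a function $f_p:\square\to\{0,1\}$ such that $p$ accepts $\alpha$ exactly when $f_p(\langle\alpha\rangle)=1$. These functions satisfy $f_{p\cdot w}=f_p\circ\varphi_w$.

We add one test.

**(T4)** *For every recurrent fractional state $p$, the infinite words whose runs from $p$ stay in its component are either all accepted from $p$ or all rejected.*

These words form a safety language with a small deterministic automaton. So (T4) takes polynomial time by (F3).

We show that $X$ is definable if and only if (T1)–(T4) hold, and we construct a formula when they do.

### 6.1 Definable sets pass the tests

If $X$ is definable, so is $\widetilde X$. By (F2), $\widetilde X$ is a finite union of products $Z_i\times Y_i$, with $Z_i$ Presburger and $Y_i$ a Boolean combination of rational half-spaces.

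Let $p$ be a fractional state. Then $f_p$ is determined by finitely many inequalities $\lambda(y)+b\ge0$ with integer coefficients. Substituting $\varphi_w(y)$ for $y$ gives
$$\lambda(y)+\lambda([w])+b\,h(w)\ge0.$$
As a condition on $y\in\square$, this depends only on the integer $\lambda([w])+b\,h(w)$, truncated at $\pm(\|\lambda\|+1)$. So finitely many atoms determine $f_{p\cdot w}$, and hence the state $p\cdot w$. Thus $p$ is tame.

Next put $z=[w]-h(w)\xi_s$. The state $q_s\cdot w$ is determined by knowing which $Z_i$ contain $h(u)z+[u]$, for every $u$. Write the $Z_i$ using congruences and inequalities $\lambda(x)\ge c$.

If $|\lambda(z)|>\|\lambda\|+|c|$, the sign of $\lambda(z)$ decides this inequality at $h(u)z+[u]$ for all $u$. So the state depends only on finitely many residues of $z$ and truncated values $\lambda(z)$. Hence $q_s$ is tame. By Lemma 3 all of $Q$ is tame, and Theorem 8 gives (T1)–(T3).

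For (T4), use Lemma 5 to choose a loop $\sigma$ at $p$ such that each function $\lambda+b$ describing $f_p$ either vanishes on $A_p$ or is nonzero at $\xi_\sigma$. For $y\in A_p\cap\square$ and large $j$,
$$f_p(y)=f_p(\varphi_{\sigma^j}(y))=f_p(\xi_\sigma).$$
By Lemma 4, every infinite word whose run stays in the component has its value in $A_p$. This proves (T4).

### 6.2 Constructing the formula

Assume (T1)–(T4). Then $Q$ is tame, so both (7) and Lemma 9 apply.

We describe polynomially many constraints on auxiliary variables. For each input pair $(z,y)$ they are satisfiable, and every solution computes the correct states and truth values. States are represented by $0/1$ unit vectors. Finite computations, such as following transitions, are Boolean circuits encoded with existential $0/1$ variables. Coefficients are written in binary.

**The integer part.** Let $z\in\mathbb Z^m$ have sign letter $s$. For large $k$, let $w_k(z)$ be the word of length $k$ and value $z+r^k\xi_s$. Then $w_{k+1}(z)=s\,w_k(z)$.

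The map $p\mapsto\bar p=p\cdot s^N$ is idempotent, since $N=n!$. Hence
$$c_p(z)=p\cdot w_k(z)$$
is the same for all large multiples $k$ of $N$. A circuit of polynomial size computes the table $p\mapsto\bar p$ from $s$ by repeated squaring.

Introduce a state variable for each $c_p(z)$ and impose the following rules.

1. If $\bar p\ne p$, then $c_p(z)=c_{\bar p}(z)$.

2. If $\bar p=p$, then $p$ is recurrent and $\xi_s\in A_p$, so $\ell_p(w_k(z))=\ell(z)$. Whenever $\ell(z)\ge B$ for some $\ell\in\mathcal F$, equation (7) gives the constraint
$$c_p(z)=\sum_q\kappa_{p,\ell}(q)\,c_q(z).$$

3. Suppose $\bar p=p$ and $|\ell(z)|<B$ for all $\ell\in\mathcal F$. Guess $z'\in\mathbb Z^m$ with the same sign letter, such that
$$z'\equiv z\pmod{Nr^n},\qquad \ell(z')=\ell(z)\quad(\ell\in\mathcal F).$$
This system is feasible. After reducing the residues, its data have polynomial bit size, uniformly in $z$. By (F4), we may require $\|z'\|_\infty<r^K$ for a fixed polynomial bound $K$. Since $z'-z\in Nr^nL$, Lemma 9 and (†) give
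$$c_p(z)=c_p(z')=p\cdot s^{KN-K}w_K(z').$$
A circuit of polynomial size computes the right side from $s$ and the digits of $z'$.

Rule 1 leads to a state governed by rule 2 or 3, and rule 2 refers only to lower components. So the rules determine every $c_p(z)$. The automaton is in state $c_{q_s}(z)$ after reading the integer part $z$.

**The fractional part.** The functions $f_p$ satisfy three rules.

1. If $p$ is not recurrent, then $f_p(\varphi_a(y))=f_{p\cdot a}(y)$.

2. If $p$ is recurrent and $y\in A_p\cap\square$, then $f_p(y)$ is the constant found by (T4). This follows from Lemma 7(2).

3. If $p$ is recurrent and $\ell(y-\xi_p)>0$ for some $\ell\in\mathcal F$, then
$$f_p(y)=\sum_q\kappa_{p,\ell}(q)f_q(y).$$
To see this, use (2) to write $y=\varphi_w(y')$ with $y'\in\square$ and $\ell_p(w)\ge B$. Then apply the linear functional $q\mapsto f_q(y')$ to (7).

Guess $y^0=y,y^1,\dots,y^n\in\square$ and letters $a^1,\dots,a^n$ with $ry^{j-1}=a^j+y^j$. Let $H(p)<n$ be the largest number of changes of component on a path from $p$. Introduce a variable for $f_p(y^j)$ for each $0\le j\le n-H(p)$.

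The three rules cover all cases. Each refers only to states with smaller $H$ and increases $j$ by at most one. So they determine all these variables.

**The formula.** It states that there exist $z\in\mathbb Z^m$, $y\in\square$ and auxiliary variables satisfying the constraints, such that $x=z+y$ and $f_p(y)=1$, where $p$ is the $\star$-successor of $c_{q_s}(z)$. This formula is existential, defines $X$, and is constructed in polynomial time.

For an NDD, omit the fractional constraints and test whether that successor accepts $0^\omega$. All variables are then integers. This proves Theorem 1. ∎

## 7. Proof of Theorem 2

**Upper bound.** We first check that, for parity acceptance, the decision procedure runs in polylogarithmic space. It has a bounded number of stages. Each consists of polynomially many independent instances of the following tasks:

- reachability and shortest paths, including inclusion of deterministic parity automata;
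- iterated integer sums and products, and division;
- matrix powers, determinants, ranks and linear systems over $\mathbb Q$.

These tasks are in uniform NC; for rank see [Mul]. Two steps need comment.

In (F5), paths of length at most the sum of the dimensions at all vertices suffice. The required span is the column space of $\sum xx^{\mathsf T}$, summed over the vectors $x$ obtained along those paths. This sum is computed from powers of a block matrix built from the Kronecker squares of the edge matrices.

The primitive forms $\ell_i$ need no gcd computation. After (T1) succeeds, normalize the $i$-th coefficient to $1$ and take the least multiplier in $\{1,\dots,n+1\}$ that makes the form integral.

Now fix $r,m$ and take a nondeterministic arithmetic automaton. Convert it to a Büchi automaton, and apply three operations to its language:

1. Close it under inserting leading sign letters into the integer part.
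2. Take its image under the relation "encodes the same vector, with an integer part of the same length". A fixed automaton recognizes this relation.
3. Close it under deleting leading sign letters from the integer part.

The result is a Büchi automaton of polynomial size that accepts all encodings of $X$. Determinization [P] gives a parity RVA of exponential size, each bit of whose description is computable in polynomial space. Run the polylogarithmic-space procedure on it, recomputing input bits on demand. This uses polynomial space.

**Lower bound.** We reduce from universality of a nondeterministic finite automaton with language $W\subseteq\{0,1\}^*$, which is PSPACE-complete. Let $e$ be the morphism $0\mapsto00$, $1\mapsto01$. Let $Y$ be the set of integers with a base-$r$ numeral of the form
$$1\,e(u)\,11\,0^k\qquad(u\notin W,\ k\ge0).$$
A numeral has at most one factorization of this shape. So a number lies outside $Y$ exactly when its numeral has no such factorization or has one with $u\in W$. Hence $(\mathbb N\setminus Y)\times\{0\}^{m-1}$ has a nondeterministic arithmetic automaton of polynomial size.

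If $W$ is universal, then $Y$ is empty and this set is definable. Otherwise $Y$ is infinite and has density zero. It is then not eventually periodic, so the set is not definable. ∎
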